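\RequirePackage{fix-cm}
\documentclass[smallextended]{svjour3}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\title{Comment on the Existence of a Self-Switching Measurement Apparatus and Its Optimal Energy-Time Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Comment on a Self-Switching Measurement Apparatus}
\institute{}

\maketitle

\begin{abstract}
A measurement apparatus can switch on its own interaction if and only if its free motion is not linearly predictable from its past, and the optimal constant in its energy-time relation is $1.26\ldots$ for two outcomes, instead of $\pi/4$, and tends to $\pi$ for many outcomes.
\keywords{Quantum measurements \and Energy-time uncertainty relations \and Quantum clocks \and Prediction theory}
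\end{abstract}

\section*{Introduction}
\label{intro}

In Ref.~\cite{miyadera2016}, Miyadera studied an apparatus A that measures a quantum system S and also determines, by its own motion, when the coupling begins. Let $\cH$ and $\cK$ be the separable Hilbert spaces of S and A, with $\dim\cH\ge2$. Let $H_S$ and $H_A$ be their Hamiltonians, $H_0=H_S+H_A$, and let $\sigma$ be the density matrix of A. We set $\hbar=1$ and write $T_t=e^{-iH_At}$ and $U_t=e^{-iHt}$, where $H$ is the total Hamiltonian. A time argument on a state, as in $\psi(t)$, $\rho(t)$ or $\sigma(t)$, denotes free evolution. The effect of the coupling on a system prepared in the state $\rho$ is
\begin{equation}
f(t)=U_t(\rho\otimes\sigma)U_t^*-g(t),\qquad g(t)=\rho(t)\otimes\sigma(t).
\label{f}
\end{equation}
We call $H$ \emph{quiet} if $f(t)=0$ for all $t\le0$ and all $\rho$. This is the integrated form of Condition 1 of Ref.~\cite{miyadera2016}. Any self-adjoint $H$ is allowed, so point interactions are included. Whenever we assert that $V=H-H_0$ is bounded, $H_S$ is assumed bounded.

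Yasuda \cite{yasuda2018} showed that a quiet $H$ never switches on if $f$ and $g$ extend analytically to complex time, or if the system is confined to a box, and concluded that the apparatus does not exist. Some such hypothesis is needed, since Example 1 of Ref.~\cite{miyadera2016} does switch on. Miyadera \cite{miyadera2011,miyadera2016} had already excluded semibounded $H$. He also proved that a perfect measurement of duration $\tau$ requires $\tau\Delta H_A\ge\pi/4$, where $\Delta H_A$ is the standard deviation of $H_A$ in $\sigma$. For $N$ outcomes his method gives $\arccos(1/\sqrt N)$, which stays below $\pi/2$. Ito and Miyadera \cite{ito2017} obtained the constant $\pi$ in the particular model of a compactly supported wave packet that passes completely through the interaction region. A more recent speed-accuracy relation \cite{nakajima2024} rests on different hypotheses, namely locality and energy conservation. To our knowledge, neither an exact criterion of existence nor the optimal constant has been given. This note gives both.

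Let $\cD$ be the support of $\sigma$. Let $\cK_t$ be the closed span of the vectors $T_s\xi$ with $s\le t$ and $\xi\in\cD$, and let $\Pi_t$ be the projection onto it. We put $\Pi=\Pi_0$ and omit identity factors in tensor products. The weight that the free apparatus has moved out of its own past is
\begin{equation}
p(t)=\tr[\sigma(t)(1-\Pi)]=1-\tr[\sigma\Pi_{-t}].
\label{p}
\end{equation}
This function is nondecreasing, vanishes for $t\le0$, and depends only on $H_A$ and $\sigma$. Let $\mu$ be the distribution of $H_A$ in $\sigma$, and let $w$ be the density of its absolutely continuous part. Our first result is the following.

\medskip\noindent
(A) \emph{For every quiet $H$ and all $\rho$ and $t$,}
\begin{equation}
\Pi f(t)\Pi=0,\qquad
\|f(t)\|_1\le4\sqrt{p(t)(1-p(t))}\quad\text{if }p(t)\le\tfrac12 .
\label{A}
\end{equation}
\emph{There are two cases. If $p\equiv0$, then $f\equiv0$ for every quiet $H$. Otherwise $p(t)>0$ for all $t>0$, and there is a quiet $H$ with bounded $V$ such that, for each $t>0$, $f(t)\ne0$ for some $\rho$. The second case implies}
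\begin{equation}
\int_{-\infty}^{\infty}\frac{\log w(E)}{1+E^2}\,dE>-\infty,
\label{log}
\end{equation}
\emph{and for pure $\sigma$ it is equivalent to Eq.~(\ref{log}).}
\medskip

Now fix an observable of S with $N\ge2$ nonzero spectral projections $P_0,\dots,P_{N-1}$, a time $\tau>0$, and a number $a$ with $1/N<a\le1$. We say that $H$ measures it with \emph{accuracy} $a$ if there is a positive operator valued measure $\{M_n\}$ on $\cK$ such that
\begin{equation}
\frac1N\sum_n\tr\big[M_nU_\tau(|\psi_n\rangle\langle\psi_n|\otimes\sigma)U_\tau^*\big]\ge a
\label{acc}
\end{equation}
for all unit vectors $\psi_n\in P_n\cH$. A perfect measurement has $a=1$. As in the main theorem of Ref.~\cite{miyadera2016}, the interaction is not required to switch off. The function
\begin{equation}
F_N(a)=\Big(\sqrt{a/N}+\sqrt{(1-a)(1-1/N)}\Big)^2
\end{equation}
decreases strictly from $1$ to $1/N$ on $[1/N,1]$.

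\medskip\noindent
(B) \emph{Given $H_A$ and $\sigma$, a quiet $H$ that measures perfectly exists if and only if}
\begin{equation}
\|\Pi T_\tau\xi\|^2\le1/N\quad\text{for all unit vectors }\xi\in\cD.
\label{perfect}
\end{equation}
\emph{For a quiet $H$ with accuracy $a$ to exist it is necessary, and for pure $\sigma$ also sufficient, that}
\begin{equation}
1-p(\tau)\le F_N(a).
\label{B}
\end{equation}

For $\pi/2<\theta<\pi$ define
\begin{equation}
b=-\theta\cot\theta,\qquad q(\theta)=\frac{\sin^2\theta}{1+b},\qquad c(\theta)=\theta\sqrt{\frac{b}{1+b}}.
\label{qc}
\end{equation}
As $\theta$ increases, $q$ decreases from $1$ to $0$ and $c$ increases from $0$ to $\pi$. Put $C_N(a)=c(\theta)$, where $\theta$ solves $q(\theta)=F_N(a)$.

\medskip\noindent
(C) \emph{Every quiet $H$ with accuracy $a$ obeys}
\begin{equation}
\tau\,\Delta H_A\ge C_N(a).
\label{C}
\end{equation}
\emph{Equality is attained, and $C_N(a)$ remains the infimum if $V$ must be bounded.}
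\medskip

For a perfect measurement the equation for $\theta$ is $N\sin^2\theta=1-\theta\cot\theta$. It gives $C_2(1)=1.26\ldots$ at $\theta=1.937\ldots$, $C_3(1)=1.56\ldots$, and $C_N(1)\to\pi$ as $N\to\infty$. The last result shows that the same constants govern an apparatus in a box, although such an apparatus cannot switch exactly.

\medskip\noindent
(D) \emph{Let $d=\dim\cH<\infty$ and $0<C<C_N(a)$. There are $\epsilon>0$ and $L<\infty$, depending only on $d$, $N$, $a$ and $C$, with the following property. If $H$ has accuracy $a-\epsilon$, and $\|f(t)\|_1\le\epsilon$ for all $\rho$ and $-L\tau\le t\le0$, then $\tau\Delta H_A>C$. Conversely, for any small $\epsilon>0$ and any $L$, both requirements are met by a finite-dimensional apparatus with $\tau\Delta H_A\le C_N(a)$.}
\medskip

Miyadera's argument compares the apparatus with one delayed copy of itself. We compare it with the best linear combination of all delayed copies, which brings in the classical prediction theory of stationary processes \cite{krein1945,doob1953}. The integral (\ref{log}) is also known in quantum theory from Khalfin's work on decay \cite{khalfin1958}. Our reduction of (C) to a ground state problem on a half-line follows the treatment of arrival times by Kiukas et al.\ \cite{kiukas2012}. The interactions that we construct are variants of the ideal clock models of Refs.~\cite{miyadera2016,malabarba2015}.

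\medskip
Firstly, we prove Eq.~(\ref{A}). Let $H$ be quiet and $t\le0$. The unitary $e^{iH_0t}U_t$ commutes with every $\rho\otimes\sigma$, and hence with $B\otimes\sigma$ for every bounded $B$. On $\cH\otimes\cD$ it therefore equals $1\otimes u_t$, where $u_t$ is a unitary on $\cD$ that commutes with $\sigma$. The group law gives
\begin{equation}
U_t(\psi\otimes T_s\xi)=\psi(t)\otimes T_{t+s}u_{t+s}u_s^*\xi
\qquad(s,t\le0,\ \xi\in\cD).
\end{equation}
Thus there is an isometry $S_t$ of $\cK_0$ onto $\cK_t$ such that
\begin{equation}
U_t(\psi\otimes\chi)=\psi(t)\otimes S_t\chi,\qquad S_t\sigma(s)S_t^*=\sigma(s+t)
\label{S}
\end{equation}
for $\chi\in\cK_0$ and $s,t\le0$. Taking the adjoint of $\Pi U_{-t}\Pi$, we obtain for $t>0$ and $\xi\in\cD$
\begin{equation}
\Pi U_t(\psi\otimes\xi)=\psi(t)\otimes S_{-t}^*\xi,\qquad
\|S_{-t}^*\xi\|=\|\Pi_{-t}\xi\|=\|\Pi T_t\xi\|.
\label{key}
\end{equation}
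The identity $\Pi f(t)\Pi=0$ will follow once we show that $S_{-t}^*\sigma S_{-t}=\Pi\sigma(t)\Pi$.

Let $\cA$ be the $C^*$-algebra on $\cK_0$ generated by the $\sigma(s)$ with $s\le0$. It consists of compact operators and acts nondegenerately. By the structure theorem for such algebras \cite[Sect.~1.4]{arveson1976}, $\cK_0=\bigoplus_j\mathcal L_j\otimes\mathbb C^{d_j}$ with finite $d_j$, and $\cA$ consists of the compact operators of the form $\bigoplus_jx_j\otimes1$. For $t\ge0$ the map $\alpha_t(x)=T_{-t}xT_{-t}^*$ sends $\cA$ into itself. By Eq.~(\ref{S}) it agrees on $\cA$ with $x\mapsto S_{-t}xS_{-t}^*$.

If $e$ is a minimal projection of the $j$th block, then $\alpha_t(e)$ is a norm-continuous path of projections in $\cA$. Its rank in each block is constant, so it remains a minimal projection of the $j$th block. Hence $\alpha_t(x)=vxv^*$, where $v=\bigoplus_jv_j\otimes1$ and each $v_j$ is an isometry. The ranges of the elements of $\alpha_t(\cA)$ span $\cK_{-t}$, so $vv^*=\Pi_{-t}$. The operator $y=v^*\sigma v$ lies in $\cA$ and satisfies $\alpha_t(y)=\Pi_{-t}\sigma\Pi_{-t}$. Undoing $\alpha_t$ with $S_{-t}$ gives $y=S_{-t}^*\sigma S_{-t}$, and undoing it with $T_{-t}$ gives $y=\Pi\sigma(t)\Pi$. This proves the identity.

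The two density matrices in Eq.~(\ref{f}) thus have the same compression by $\Pi$, of trace $1-p$, where $p=p(t)$. Take purifications $\Psi$ and $\Psi'$ of them. The vectors $\Pi\Psi$ and $\Pi\Psi'$ purify the same operator, so a unitary on a large enough reference space makes them equal. Then $|\langle\Psi,\Psi'\rangle|\ge1-2p$. For $p\le1/2$ this yields $\|f(t)\|_1\le2\sqrt{1-(1-2p)^2}$, which is the inequality in Eq.~(\ref{A}).

\medskip
Secondly, we decide when a switch exists. If $p(t_0)=0$ for some $t_0>0$, then $\cK_{t_0}=\cK_0$. By translation all the $\cK_t$ coincide, so $p\equiv0$, and Eq.~(\ref{A}) gives $f\equiv0$.

Suppose instead that $p(t)>0$ for all $t>0$. Let $\cK_{-\infty}$ be the intersection of the $\cK_t$, and $\cK_\infty$ the closure of their union. We use the translation representation theorem \cite[Chap.~II]{lax1967}. It identifies $\cK_\infty\ominus\cK_{-\infty}$ with a space $L^2(\mathbb R;\cN)$, $\cN\ne\{0\}$, so that $T_t$ is translation to the right by $t$ and $\cK_0\ominus\cK_{-\infty}=L^2((-\infty,0);\cN)$. For a real function $\gamma$ that vanishes for $x\le0$, let $\gamma(X)$ be multiplication by $\gamma(x)$ on $L^2(\mathbb R;\cN)$ and zero on its complement. In the state $\sigma(t)$ the position $X$ has a density $m(t-x)$ on $x>0$, where $m$ vanishes on the negative axis and $p(t)=\int_0^tm$.

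For any unitary $W$ that is the identity on $\cH\otimes\cK_0$, the Hamiltonian $H=WH_0W^*$ is quiet, because
\begin{equation}
U_t(\psi\otimes\xi)=W(\psi(t)\otimes T_t\xi)\qquad(t\in\mathbb R,\ \xi\in\cD).
\label{W}
\end{equation}
For pure $\sigma$, the choice $W=2\Pi-1$ gives equality in Eq.~(\ref{A}). We mostly use
\begin{equation}
W=\sum_nP_n'\otimes W_n,\qquad P_n'=e^{-iH_S\tau}P_ne^{iH_S\tau},\qquad W_n=e^{-in\gamma(X)}.
\label{Wn}
\end{equation}
If $\gamma$ is Lipschitz continuous, the interaction
\begin{equation}
V=\sum_nnP_n'\otimes\gamma'(X)+WH_SW^*-H_S
\end{equation}
is bounded and vanishes on $\cH\otimes\cK_0$. Take $N=2$ and $\gamma(x)=\max(x,0)$. In the reduced state of S at time $t>0$, the block $P_1'\rho(t)P_0'$ is then multiplied by
\begin{equation}
1-p(t)+\int_0^te^{-ix}m(t-x)\,dx .
\end{equation}
This number has modulus less than one. Hence $f(t)\ne0$ whenever the block is nonzero.

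It remains to relate $p$ to the energy distribution. Let $\Phi\in\cK\otimes\cR$ purify $\sigma$, and define
\begin{equation}
p_\mu(t)=\inf\Big\|\Phi(t)-\sum_jz_j\Phi(s_j)\Big\|^2
=\inf\int\Big|e^{-iEt}-\sum_jz_je^{-iEs_j}\Big|^2d\mu(E),
\label{pmu}
\end{equation}
where the sums are finite, $z_j\in\mathbb C$ and $s_j\le0$. Since each $\Phi(s_j)$ lies in $\cK_0\otimes\cR$, we have $p\le p_\mu$, with equality for pure $\sigma$. The prediction theorem \cite{krein1945}, \cite[Chap.~XII, Sect.~5]{doob1953} states that $p_\mu\equiv0$ if Eq.~(\ref{log}) fails. If Eq.~(\ref{log}) holds, there is a nonzero $h\in L^2(\mathbb R)$, vanishing on the negative axis, such that
\begin{equation}
|\hat h(E)|^2=w(E),\qquad p_\mu(t)=\int_0^t|h(s)|^2ds\quad(t\ge0),
\label{h}
\end{equation}
where $\hat h$ is the unitary Fourier transform. This completes the proof of (A).

The earlier impossibility results are special cases. If $g(t)$ is analytic in trace norm near $t=0$, so is $p(t)=\tr[(1-\Pi)g(t)]$, and hence $p\equiv0$. Equation (\ref{log}) fails if $H_A$ has discrete spectrum, or even a single spectral gap. In the second case of (A), Eq.~(\ref{S}) shows that $U_t$ maps $\cH\otimes\cK_0$ onto a proper subspace of itself for $t<0$. The translation representation, applied to $U_t$, then shows that the spectrum of $H$ is the whole real line. On the other hand, a pure state with $w\propto\exp(-|E|^\beta)$ admits a switch exactly when $0<\beta<1$. For mixed states Eq.~(\ref{log}) is not sufficient, because a faithful $\sigma$ has $\Pi=1$.

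\medskip
Thirdly, we prove (B). Let $\Psi_n\in\cH\otimes\cK\otimes\cR$ and $\psi_n'\in\cH$ be unit vectors. Suppose that a single vector $\chi\in\cK\otimes\cR$ satisfies $\|\Psi_n-\psi_n'\otimes\chi\|\le r<1$ for all $n$. Put $\hat\chi=\chi/\|\chi\|$, $a_n=\langle\Psi_n,M_n\Psi_n\rangle$ and $\beta_n=\langle\hat\chi,M_n\hat\chi\rangle$. Inserting $1=M_n+(1-M_n)$ and using the Schwarz inequality, we find
\begin{equation}
\sqrt{1-r^2}\le|\langle\psi_n'\otimes\hat\chi,\Psi_n\rangle|
\le\sqrt{a_n\beta_n}+\sqrt{(1-a_n)(1-\beta_n)}.
\end{equation}
We average over $n$, use $\sum_n\beta_n=1$, and apply the Schwarz inequality again. If the mean of the $a_n$ is at least $a$, the result is
\begin{equation}
1-r^2\le F_N(a).
\label{overlap}
\end{equation}

By Eq.~(\ref{key}), this applies to $\Psi_n=U_\tau(\psi_n\otimes\Phi)$ with $\chi=S_{-\tau}^*\Phi$ and $r^2=p(\tau)$. Hence Eq.~(\ref{B}) is necessary, the case $p(\tau)=1$ being trivial. If $a=1$, the outcome is correct with certainty for every initial vector $\xi\in\cD$. The same argument with $\xi$ in place of $\Phi$ then gives Eq.~(\ref{perfect}).

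Conversely, assume Eq.~(\ref{perfect}). Let $K$ be the restriction of $T_\tau$ to $\cD$, and put $G=K^*\Pi K$. Since $G\le1/N$, the block matrix $(\delta_{nn'}-G)$ on $\cD^N$ is positive. Thus there are operators $Y_n:\cD\to L^2((\tau,\tau+1);\cN)$ with
\begin{equation}
Y_n^*Y_{n'}=\delta_{nn'}-G .
\end{equation}
The map $(1-\Pi)K\xi\mapsto Y_n\xi$ is isometric. Its domain lies in $L^2((0,\tau);\cN)$, so both its domain and its range have infinite codimension in $\cK_0^\perp$. It therefore extends to a unitary $W_n$ on $\cK$ that is the identity on $\cK_0$. The isometries $W_nK=\Pi K+Y_n$ have mutually orthogonal ranges. With these $W_n$ in Eq.~(\ref{Wn}), Eq.~(\ref{W}) describes a perfect measurement.

Now let $\sigma=|\phi\rangle\langle\phi|$ satisfy Eq.~(\ref{B}), and write $p=p(\tau)$. We have just treated $1-p\le1/N$. If $1-p\ge1/N$, divide $(0,\tau)$ into $N-1$ intervals, each of probability $p/(N-1)$ in $\phi(\tau)$. Let $\gamma=2\pi j/N$ on the $j$th interval. Let $e_0$ be the normalized component of $\phi(\tau)$ in $\cK_0$, and $e_j$ its normalized component in the $j$th interval. Measuring the orthonormal vectors $N^{-1/2}\sum_je^{-2\pi inj/N}e_j$ gives the accuracy
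\begin{equation}
a_*=\frac1N\Big(\sqrt{1-p}+\sqrt{(N-1)p}\Big)^2 .
\label{astar}
\end{equation}
Since $F_N(a_*)=1-p$, we have $a_*\ge a$. This completes the proof of (B).

A bounded $V$ is enough when $\sigma$ is pure, $\Delta H_A<\infty$, and Eq.~(\ref{B}) is strict. If $1-p\ge1/N$, Lipschitz approximations of the step function $\gamma$ give accuracies that tend to $a_*>a$. If $1-p<1/N$, put $\eta=1-N(1-p)>0$. Let $\nu$ be the probability measure on $[0,2\pi]$ with density $\eta/2\pi$ and with an atom of weight $1-p$ at each point $2\pi j/N$, $0\le j<N$. Its quantile function $Q$ is Lipschitz continuous and vanishes on $[0,1-p]$. Set
\begin{equation}
\gamma(x)=Q\big(1-p(\tau-x)\big).
\end{equation}
The function $h$ in Eq.~(\ref{h}) has a square-integrable derivative and is therefore bounded, so $\gamma$ is Lipschitz continuous. It vanishes for $x\le0$, and $\gamma(X)$ has distribution $\nu$ in $\phi(\tau)$. The Fourier coefficients of $\nu$ of orders $1,\dots,N-1$ are zero. Hence the vectors $e^{-in\gamma(X)}\phi(\tau)$ are orthogonal, and the measurement is perfect.

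\medskip
Fourthly, we prove (C). Let $\mu$ have a finite second moment $\Delta^2=\int E^2d\mu$ and satisfy Eq.~(\ref{log}). By Eq.~(\ref{h}), $\int|h|^2\le1$ and $\int|h'|^2\le\Delta^2$. In particular $h$ is continuous on $\mathbb R$, so $h(0)=0$. For $\pi/2<\theta<\pi$ put $k=\theta/\tau$ and $\kappa=b/\tau$, and consider the ground state of a finite square well next to a wall,
\begin{equation}
h_\theta(s)=
\begin{cases}
\sin ks,&0\le s\le\tau,\\
e^{-\kappa(s-\tau)}\sin\theta,&s\ge\tau .
\end{cases}
\end{equation}
It is positive and continuously differentiable for $s>0$. The ratio $h_\theta''/h_\theta$ equals $-k^2$ for $s<\tau$ and $\kappa^2$ for $s>\tau$. Integration by parts gives
\begin{equation}
\int_0^\infty\Big|h'-\frac{h_\theta'}{h_\theta}h\Big|^2
=\int_0^\infty\big(|h'|^2+\kappa^2|h|^2\big)-(k^2+\kappa^2)\int_0^\tau|h|^2 .
\label{ground}
\end{equation}
The boundary terms vanish, because $h\to0$ at infinity and $|h(s)|^2\le s\int_0^s|h'|^2=o(s)$ at zero. The left-hand side is nonnegative. Using $\theta^2+b^2=\theta^2/\sin^2\theta$, we obtain
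\begin{equation}
p_\mu(\tau)\le\frac{\tau^2\Delta^2+b^2}{\theta^2+b^2}
=1-q(\theta)+\frac{\tau^2\Delta^2-c(\theta)^2}{\theta^2+b^2}.
\label{well}
\end{equation}
This also holds when Eq.~(\ref{log}) fails, since then $p_\mu=0$.

Subtracting a constant from $H_A$ changes neither $f$ nor $p$, so we may take $\Delta=\Delta H_A$. Choose $\theta$ with $q(\theta)=F_N(a)$. By (B), $p_\mu(\tau)\ge p(\tau)\ge1-q(\theta)$, and Eq.~(\ref{well}) gives Eq.~(\ref{C}).

To attain the bound, take $\cK=L^2(\mathbb R)$ and $H_A=-i\,d/dx$. Let $\phi(x)=h_\theta(-x)/\|h_\theta\|$ for $x\le0$, and $\phi(x)=0$ for $x>0$. Direct integration gives
\begin{equation}
\|h_\theta\|^2=\frac{\tau(1+b)}{2b},\qquad
\int_\tau^\infty h_\theta^2=q(\theta)\|h_\theta\|^2 .
\end{equation}
The mean energy is zero because $\phi$ is real. Equation (\ref{ground}) with $h=h_\theta$ then shows that $\tau\Delta H_A=c(\theta)$. Since $\cK_0\subset L^2(-\infty,0)$, we have $p(\tau)\ge1-q(\theta)$. By (B) this apparatus reaches accuracy $a$. Any slightly larger $\theta$ makes Eq.~(\ref{B}) strict, and then a bounded $V$ suffices. Thus we conclude that $C_N(a)$ is optimal.

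\medskip
Finally, we prove (D) and return to the apparatus in a box. Choose units with $\tau=1$, set the mean energy to zero, and suppose that $\Delta H_A\le C$. By Eq.~(\ref{well}) there is $r_0>0$ such that
\begin{equation}
p_\mu(1)<r_0^2<1-F_N(a)
\end{equation}
for every probability measure $\mu$ with $\int E^2d\mu\le C^2$. These measures form a weakly compact set. For fixed $z_j$ and $s_j$, the integral in Eq.~(\ref{pmu}) is weakly continuous in $\mu$. Hence finitely many sums suffice for all of these measures. There are therefore constants $L$ and $\Lambda$, independent of the apparatus, such that some sum satisfies
\begin{equation}
\Big\|\Phi-\sum_jz_j\Phi(s_j-1)\Big\|<r_0,\qquad 1-L\le s_j\le0,\qquad\sum_j|z_j|\le\Lambda .
\label{pred}
\end{equation}

Next we convert the bound on $f$ into a bound on vectors, in the manner of Ref.~\cite{ksw2008}. Let $\Omega$ be a maximally entangled vector of S and a copy of S. For $-L\le t\le0$, regard $Z=U_t(\Omega\otimes\Phi)$ and $Z_0=e^{-iH_0t}(\Omega\otimes\Phi)$ as Hilbert--Schmidt operators defined on the dual of $\cR$. When $\rho$ is replaced by a matrix unit $|i\rangle\langle j|$, linearity gives $\|f(t)\|_1\le2\epsilon$. Hence $\|ZZ^*-Z_0Z_0^*\|_1\le2d\epsilon$.

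Write the polar decompositions as $Z=(ZZ^*)^{1/2}v$ and $Z_0=(Z_0Z_0^*)^{1/2}v_0$. The Powers--St\o rmer inequality $\|B_1^{1/2}-B_2^{1/2}\|_2^2\le\|B_1-B_2\|_1$, valid for positive trace class operators \cite{powers1970}, bounds both $\|Z-Z_0v_0^*v\|_2$ and $\|Z_0-Zv^*v_0\|_2$ by $\sqrt{2d\epsilon}$. Right multiplication by $v_0^*v$ is a contraction $R_t$ that acts on $\cR$ alone. Projecting the copy of S onto a vector, we obtain for every unit vector $\psi$
\begin{equation}
\begin{split}
\|U_t(\psi\otimes\Phi)-\psi(t)\otimes R_t\Phi(t)\|&\le\delta,\\
\|\psi(t)\otimes\Phi(t)-R_t^*U_t(\psi\otimes\Phi)\|&\le\delta,
\end{split}
\end{equation}
where $\delta=d\sqrt{2\epsilon}$.

Let $1-L\le s\le0$. Apply the second inequality at time $s-1$ and the first at time $s$, both to the vector $\psi(1-s)$. Since $R_{s-1}^*$ commutes with $U_1$, this gives
\begin{equation}
\|U_1(\psi\otimes\Phi(s-1))-\psi(1)\otimes R_{s-1}^*R_s\Phi(s)\|\le2\delta .
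\end{equation}
By Eq.~(\ref{pred}), $U_1(\psi\otimes\Phi)$ then lies within $r_0+2\delta\Lambda$ of $\psi(1)\otimes\chi$, where
\begin{equation}
\chi=\sum_jz_jR_{s_j-1}^*R_{s_j}\Phi(s_j)
\end{equation}
does not depend on $\psi$. For small $\epsilon$, Eq.~(\ref{overlap}) yields $1-(r_0+2\delta\Lambda)^2\le F_N(a-\epsilon)$. As $\epsilon\to0$ this contradicts the choice of $r_0$, which proves the first half of (D).

For the converse, take the optimal state $\phi$ above, for which $1-p(\tau)=F_N(a)$ by Eq.~(\ref{well}). Smoothing the step function used in Eq.~(\ref{astar}) gives a quiet $H$ with bounded $V$ and accuracy $a-\epsilon/2$. Choose vectors $\chi_1=\phi,\chi_2,\dots$ whose span is a core for $H_A$. Compress $H_A$, $V$ and the $M_n$ to the span of the first $l$ of them. This defines a finite-dimensional apparatus with the same mean energy and no larger variance.

As $l\to\infty$, the compressed free and total Hamiltonians converge to $H_0$ and $H$ on a common core. By the Trotter--Kato theorem \cite[Theorem III.4.8]{engel2000}, their unitary groups converge strongly, uniformly on $[-L\tau,\tau]$. Because $d$ is finite, the evolved states converge uniformly in $\rho$. For large $l$ the accuracy is at least $a-\epsilon$, and $\|f(t)\|_1\le\epsilon$ on $[-L\tau,0]$. An apparatus in a box thus cannot switch exactly, but it can come arbitrarily close, and the least value of $\tau\Delta H_A$ that allows this is $C_N(a)$.

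\end{document}
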